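\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[On the Alexander modules of affine line arrangements]
{On the Alexander modules of the complex affine line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
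We prove the stronger of the two connectivity conjectures of Salvetti and Serventi: if the graph of double points of a complex affine line arrangement is connected, then the monodromy of its rational Alexander module is trivial. The proof rests on a vanishing theorem for local systems of any rank, over any field, in which no condition is imposed at the points of multiplicity at least six, nor along one chosen line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{L_1,\dots,L_n\}$ be an arrangement of lines in $\C^2$, with complement $M$ and group $G=\pi_1(M)$. Let $K$ be the kernel of the morphism $G\to\Z$ which sends every meridian to $1$. The {\it Alexander module}
$$N=K/[K,K]$$
is the first homology of the corresponding infinite cyclic cover of $M$. It is a finitely generated module over $R=\Z[t^{\pm1}]$, and $N/(t-1)N=\Z^{n-1}$. The arrangement $\A$ is called {\it a-monodromic} if $t$ acts trivially on $N\otimes\Q$, that is, if
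$$N\otimes \Q\cong\big(\Q[t^{\pm1}]/(t-1)\big)^{n-1}.$$
Let $\Gamma$ be the graph with vertex set $\A$, in which two lines are joined when they meet at a double point. M. Salvetti and M. Serventi made two conjectures on the arrangements for which $\Gamma$ is connected, see \cite[Section 3]{SS}. Their Conjecture 1 says that such an arrangement is a-monodromic. Their Conjecture 2, which follows from the first one, says that the monodromy is trivial on $H^1(F,\C)$, where $F$ is the Milnor fiber of the cone over $\A$. They proved both for some classes of real arrangements. The graph $\Gamma$ had been introduced by P. Bailet \cite{Ba}, who obtained Conjecture 2 under restrictions on the multiplicities.

Conjecture 2 was recently settled by B. Xie, C. Yu and Z. Zheng, who proved the following in \cite{XYZ}.

\begin{thm}\label{thmXYZ}
Let $F$ be the Milnor fiber of an arrangement of lines in $\PP^2$ which are not all concurrent. Then the eigenvalues of the monodromy on $H^1(F,\C)$ have order at most $5$. If the graph of double points is connected after removing some vertex, then this monodromy is trivial.
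\end{thm}

The Milnor fiber of the cone over $\A$ detects only the quotient $N/(t^{n+1}-1)N$. It can have trivial monodromy although $\A$ is not a-monodromic, see \cite{SS} or Example \ref{exten} below. So Theorem \ref{thmXYZ} leaves Conjecture 1 open. Our first result proves this conjecture.

\begin{thm}\label{thmmain}
Let $\A$ be a line arrangement in $\C^2$ whose graph $\Gamma$ is connected. Then $\A$ is a-monodromic. More precisely, the group
$$(t-1)N=[G,G]/[K,K]$$
is finite, and it is trivial if $\A$ has no point of multiplicity $3$, $4$ or $5$.
\end{thm}

For a field $\K$ and $\lambda\in\K^*$, let $\K_\lambda$ be the rank one local system on $M$ with monodromy $\lambda$ about each line. The next result needs no connectivity assumption.

\begin{thm}\label{thmmain2}
Assume that the lines of $\A$ are not all parallel and do not all pass through one point. Let $\K$ be any field and let $\lambda\in\K^*$, $\lambda\ne1$. If $H^1(M,\K_\lambda)\ne0$, then $\A$ has a point in $\C^2$ of multiplicity $k\in\{3,4,5\}$ such that $\lambda^k=1$. In particular, every root of the Alexander polynomial of $\A$ is a root of unity of order at most $5$.
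\end{thm}

Both theorems come from a statement about arbitrary local systems. Let $\CC$ be a line arrangement in $\PP^2$ with complement $U$, and let $\LL$ be a local system on $U$ of finite dimensional vector spaces over a field $\K$. For $L\in\CC$, let $\gamma_L$ be a meridian of $L$. For a point $p$ of multiplicity at least $3$, let $\gamma_p$ be a small loop about $p$ in a general line through $p$. We call $L$, respectively $p$, {\it resonant} if $1$ is an eigenvalue of the monodromy of $\LL$ along $\gamma_L$, respectively $\gamma_p$. Double points are never called resonant.

\begin{thm}\label{thmmain3}
Let $\B\subset\CC$ be a set of $n$ non-resonant lines which are not all concurrent. Let $S$ be the set of resonant points lying on at least one and at most five lines of $\B$. Then $H^1(U,\LL)=0$ in each of the following cases.
\begin{enumerate}
\item The set $S$ is contained in a line $L_0\subset\PP^2$ with $L_0\notin\B$.
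\item One has $n\ge6$, no point lies on $n-2$ or more lines of $\B$, and $|S|<2n/3$.
\end{enumerate}
\end{thm}

Taking $\B=\CC$ and $S=\emptyset$ gives the following.

\begin{cor}\label{cormain}
Assume that the lines of $\CC$ are not all concurrent. If no line and no point of multiplicity $3$, $4$ or $5$ is resonant, then $H^1(U,\LL)=0$.
\end{cor}

The classical criteria of A. Libgober \cite{Li} and of D. Cohen, A. Dimca and P. Orlik \cite{CDO} require non-resonance at all the multiple points of one line, whatever their multiplicities. Refinements can be found in \cite{BDY} and \cite{X}. In Corollary \ref{cormain}, each line may contain any number of resonant points of multiplicity at least $6$.

Two related questions are not settled here. We do not know whether the finite group in Theorem \ref{thmmain} is always trivial. We also do not exclude the roots of order $5$, which for the Milnor fiber are conjectured not to occur by S. Papadima and A. Suciu \cite{PS}.

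\section{Outline of the method}

Let $\Sigma$ be the set of resonant points, let $Y$ be the blow-up of $\PP^2$ at $\Sigma$, and let $\widetilde L\subset Y$ be the strict transform of a line $L$. We show that $H^1(U,\LL)=0$ as soon as some combination of the curves $\widetilde L$, with $L$ non-resonant, has positive self-intersection.

For the complex local systems which compute the Milnor fiber cohomology, this numerical criterion is due to Xie, Yu and Zheng \cite{XYZ}, and so is the idea of verifying it by means of Hirzebruch's inequality. Their proof applies the Hodge index theorem to the class $i\alpha\wedge\overline\alpha$, where $\alpha$ is a holomorphic $1$-form on a compactification of $F$.

We use no differential forms. A nonzero class in $H^1(U,\LL)$ gives, after specialization, an action of $\pi_1(U)$ on a finite set with no fixed point, see Section 3. The local groups along the non-resonant lines, on the other hand, each have exactly one fixed point, see Section 4. In the associated Galois cover of $Y$, these fixed points separate the preimage of the lines into disjoint conjugate divisors, and the Hodge index theorem bounds their self-intersection. This way of using the index theorem on a covering surface goes back to M. Nori \cite{No}. It works for every rank and every field.

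It remains to deal with the line at infinity, whose points of small multiplicity may well be resonant. We give this line the coefficient $0$. Hirzebruch's inequality leaves a margin of $3n$ in the self-intersection, and the points of one line use up at most $2n$ of it.

\section{Translation into a fixed point problem}

Set $\Pi=\pi_1(U)$ and let $\rho:\Pi\to GL(V)$ be the monodromy of $\LL$. Then $H^1(U,\LL)=H^1(\Pi,V)$. A cocycle $z:\Pi\to V$ defines an affine action
\begin{equation}\label{action}
g\cdot v=\rho(g)v+z(g)
\end{equation}
of $\Pi$ on $V$. This action has a fixed point exactly when $z$ is a coboundary. If $\rho(g)-1$ is invertible, then the element $g$ has a unique fixed point.

\begin{lem}\label{lemfinite}
Assume that $H^1(U,\LL)\ne0$ and that some line of $\CC$ is non-resonant. Then $\Pi$ acts on a finite set $\Omega$ in such a way that
\begin{enumerate}
\item no point of $\Omega$ is fixed by the whole group $\Pi$;
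\item each $\gamma_L$ with $L$ non-resonant, and each $\gamma_p$ with $p$ non-resonant, has exactly one fixed point in $\Omega$.
\end{enumerate}
\end{lem}

\proof
The loops in (2) are defined up to conjugacy. Choose a finite set $T\subset\Pi$ containing one representative for each of them, and fix $\gamma\in T$. Let $z$ be a cocycle which is not a coboundary. Since $\rho(\gamma)-1$ is invertible, we can add a coboundary to $z$ and assume that $z(\gamma)=0$. Choose $g_0\in\Pi$ with $z(g_0)\ne0$.

Fix a basis of $V$, say of cardinality $r$, and generators $g_1,\dots,g_s$ of $\Pi$. Let $A\subset\K$ be the subring generated by the following finitely many elements: the entries of the matrices $\rho(g_j)^{\pm1}$, the coordinates of the vectors $z(g_j)$, the inverses of the determinants $\det(\rho(g)-1)$ for $g\in T$, and the inverse of one nonzero coordinate of $z(g_0)$.

Formula \eqref{action} defines an action of $\Pi$ on $A^r$. If $\mathfrak m$ is a maximal ideal of $A$, then $A/\mathfrak m$ is a finite field, because $A$ is a finitely generated ring. Set $\Omega=(A/\mathfrak m)^r$. The determinants above remain nonzero modulo $\mathfrak m$, which gives (2). The only fixed point of $\gamma$ is $0$, and $g_0\cdot0\ne0$ in $\Omega$. This gives (1).
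\endproof

We now relate the Alexander module of an affine arrangement $\A$ to twisted cohomology. One has $G/[K,K]=N\rtimes\Z$, where the generator of $\Z$ is a meridian and acts on $N$ by $t$. The commutator subgroup of this group is
$$H:=(t-1)N=[G,G]/[K,K],$$
the group introduced in \cite{SS}. It is a finitely generated $R$-module, and $\A$ is a-monodromic if and only if $H\otimes\Q=0$.

\begin{lem}\label{lemsupp}
Let $\p\in\Supp H$ be a prime ideal of $R$ with $t-1\notin\p$. Let $\K$ be the fraction field of $R/\p$ and $\lambda\in\K$ the class of $t$. Then $H^1(M,\K_\lambda)\ne0$.
\end{lem}

\proof
We have $N_\p=H_\p\ne0$, hence $N\otimes_R\K\ne0$ by Nakayama's lemma. So there is a nonzero $R$-linear map $\phi:N\to\K$. Let $(v,a)\in N\rtimes\Z$ act on $\K$ by $w\mapsto\lambda^aw+\phi(v)$. This is an affine action of $G$ whose linear part is the monodromy of $\K_\lambda$. It contains a nontrivial translation, so it has no fixed point.
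\endproof

\section{On the local groups along a non-resonant line}

We regard $U$ as an open subset of $Y$. For $y\in Y$, the {\it local group} $\Pi_y$ is the image of $\pi_1(W\cap U)$ in $\Pi$, where $W$ is a small ball centered at $y$. It is defined up to conjugacy. In this section $\Omega$ is a finite $\Pi$-set as in Lemma \ref{lemfinite}.

\begin{lem}\label{lemlocal}
If $L\in\CC$ is non-resonant and $y\in\widetilde L$, then $\Pi_y$ has exactly one fixed point in $\Omega$.
\end{lem}

\proof
A group preserves the fixed set of each of its central elements. It is therefore enough to find a central element of $\Pi_y$ with exactly one fixed point.

Suppose first that $Y\setminus U$ is smooth or has a normal crossing at $y$. This includes the points where $\widetilde L$ meets an exceptional curve. Then $\Pi_y$ is abelian and contains a meridian of $L$, which is the required element.

Otherwise $y$ is a point $p$ of multiplicity at least $3$ which has not been blown up, so $p$ is non-resonant. Then $W\cap U$ is a trivial bundle in punctured discs over a punctured projective line. The class of the fiber is central, and it is the loop $\gamma_p$.
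\endproof

Let $Q$ be the image of $\Pi$ in the permutation group of $\Omega$, and consider the connected Galois cover of $U$ with group $Q$. It is algebraic by the Riemann existence theorem. Let $\pi:X\to Y$ be the normalization of $Y$ in its function field. Then $X$ is an irreducible normal projective surface, $Q$ acts on $X$, and $\pi$ is the quotient map. Let $Z\subset X$ be the preimage of the union of the curves $\widetilde L$ with $L$ non-resonant.

\begin{cor}\label{corlocal}
There is a locally constant $Q$-equivariant map $c:Z\to\Omega$.
\end{cor}

\proof
Let $x\in Z$ and $y=\pi(x)$, and let $W$ be a small ball centered at $y$. Then $\pi^{-1}(W)$ is a disjoint union of connected neighborhoods of the points of $\pi^{-1}(y)$, which are permuted by $Q$. Let $W_x$ be the one containing $x$. Its stabilizer is the stabilizer $Q_x$ of $x$. Since $X$ is normal, $W_x\cap\pi^{-1}(U)$ is connected. Hence $Q_x$ is conjugate to the image of $\Pi_y$ in $Q$.

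By Lemma \ref{lemlocal}, the group $Q_x$ has a unique fixed point in $\Omega$, which we call $c(x)$. The equality $Q_{gx}=gQ_xg^{-1}$ gives $c(gx)=g\cdot c(x)$. If $x'\in W_x\cap Z$, then $Q_{x'}\subset Q_x$. Thus $Q_{x'}$ fixes $c(x)$, and $c(x')=c(x)$ by uniqueness.
\endproof

\section{How a divisor of positive square forces the vanishing}

\subsection{The numerical criterion}

Let $\B\subset\CC$ be a set of non-resonant lines. For integers $a_L$, $L\in\B$, the divisor $D=\sum_{L\in\B}a_L\widetilde L$ on $Y$ satisfies
\begin{equation}\label{square}
D^2=\Big(\sum_{L\in\B}a_L\Big)^2-\sum_{p\in\Sigma}\Big(\sum_{L\in\B,\ p\in L}a_L\Big)^2 .
\end{equation}

\begin{thm}\label{thmvan}
If $D^2>0$ for some choice of the integers $a_L$, then $H^1(U,\LL)=0$.
\end{thm}

\proof
Assume that $H^1(U,\LL)\ne0$. Since $\B$ is not empty, the constructions of Sections 3 and 4 apply. For $u\in\Omega$, set $Z_u=c^{-1}(u)$. These sets are pairwise disjoint, and each of them is a union of connected components of $Z$.

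Let $D_u$ be the part of $\pi^*D$ supported on $Z_u$. Near each point of $X$, the divisor $D_u$ is equal either to $\pi^*D$ or to $0$, so it is Cartier. We have
$$\pi^*D=\sum_{u\in\Omega}D_u,\qquad gD_u=D_{g\cdot u},\qquad D_u\cdot D_{u'}=0\ \text{ for }u\ne u'.$$
It follows that $\sum_uD_u^2=|Q|\,D^2>0$, so $D_u^2>0$ for some $u$. By Lemma \ref{lemfinite} (1), there is $g\in Q$ with $g\cdot u\ne u$. Then $D_u$ and $D_{g\cdot u}$ are orthogonal and both have positive self-intersection. Their pull-backs to a resolution of $X$ contradict the Hodge index theorem.
\endproof

\subsection{The points of large multiplicity}

Let $n=|\B|$. For $p\in\PP^2$, let $k_p$ be the number of lines of $\B$ through $p$, and for $k\ge2$ let $t_k$ be the number of points with $k_p=k$. We use the following inequality of F. Hirzebruch, see \cite[(9)]{Hi}: if $n\ge6$ and $t_n=t_{n-1}=t_{n-2}=0$, then
\begin{equation}\label{hirz}
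t_2+\frac34t_3\ge n+\sum_{k\ge5}(2k-9)t_k .
\end{equation}
Define numbers $e(k)$ by
$$e(1)=1,\quad e(2)=4,\quad e(3)=\frac92,\quad e(4)=4,\quad e(5)=3.$$

\begin{lem}\label{lemcount}
Assume that $n\ge6$ and $t_n=t_{n-1}=t_{n-2}=0$. Let $S$ be as in Theorem \ref{thmmain3}. Then $D=\sum_{L\in\B}\widetilde L$ satisfies
$$D^2\ge3n-\sum_{p\in S}e(k_p).$$
\end{lem}

\proof
Counting the ordered pairs of lines gives $n^2=n+\sum_{k\ge2}k(k-1)t_k$. We bound $2t_2+\frac32t_3$ from below by \eqref{hirz} and get
$$n^2\ge3n+\frac92t_3+12t_4+\sum_{k\ge5}(k^2+3k-18)t_k=3n+\sum_pw(k_p),$$
where $w(k)=0$ for $k\le2$, $w(3)=9/2$, $w(4)=12$ and $w(k)=k^2+3k-18$ for $k\ge5$. All the values of $w$ are nonnegative, so \eqref{square} yields
$$D^2=n^2-\sum_{p\in\Sigma}k_p^2\ge3n-\sum_{p\in\Sigma}\big(k_p^2-w(k_p)\big).$$
Finally, $k^2-w(k)$ is equal to $0$ for $k=0$, to $e(k)$ for $1\le k\le5$, and to $18-3k\le0$ for $k\ge6$.
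\endproof

We can now prove Theorem \ref{thmmain3}. By Theorem \ref{thmvan}, it suffices in each case to find a divisor $D$ with $D^2>0$. In case (2) we use Lemma \ref{lemcount} and the bound $e(k)\le9/2$, which give $D^2\ge3n-\frac92|S|>0$.

Consider case (1), and assume first that $n\ge6$ and $t_n=t_{n-1}=t_{n-2}=0$. Each line of $\B$ meets $L_0$ in exactly one point, so $\sum_{p\in S}k_p\le n$. Since $e(k)\le2k$ for $1\le k\le5$, Lemma \ref{lemcount} gives
$$D^2\ge3n-2n>0.$$

It remains to treat case (1) when $n\le5$, or when some point $O$ has $k_O\ge n-2$. In both situations there is a line $L\in\B$ all of whose points satisfy $k_p\le5$. Indeed, if $n\le5$ any line will do. In the second situation, take a line $L\in\B$ which misses $O$. A point of $L$ lies on at most one line through $O$ and on at most two other lines of $\B$, so $k_p\le3$.

Every resonant point of $L$ therefore belongs to $S$. Hence the only point of $L$ which may be resonant is $p_0=L\cap L_0$, and $\widetilde L^2\ge0$. As the lines of $\B$ are not all concurrent, some $L'\in\B$ misses $p_0$. Then $\widetilde L\cdot\widetilde L'=1$, and
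$$(a\widetilde L+\widetilde L')^2\ge2a+(\widetilde L')^2>0$$
for $a$ large. This completes the proof of Theorem \ref{thmmain3}. \qed

\begin{rk}
(i) Let $\B=\CC$ be the six lines joining four general points, and let $\LL$ have rank one, with monodromy $\exp(2\pi i/3)$ about each line. It is well known that $H^1(U,\LL)\ne0$. Here $S$ consists of the four triple points, so $|S|=2n/3$. Thus the bound in Theorem \ref{thmmain3} (2) cannot be improved in general.

(ii) Give the lines of a non-concurrent arrangement $\CC$ positive weights $m_L\le m$, and consider the Milnor fiber of the resulting non-reduced polynomial. Its first cohomology has a $\lambda$-eigenspace computed by the rank one local system with monodromies $\lambda^{m_L}$. By Corollary \ref{cormain}, the eigenvalues which occur have order at most $5m$.
\end{rk}

\section{The affine line arrangements}

We start with the proof of Theorem \ref{thmmain2}. Let $\B$ be the set of the projective closures of the lines of $\A$, let $L_0$ be the line at infinity, and set $\CC=\B\cup\{L_0\}$, so that $U=M$. By hypothesis the lines of $\B$ are not all concurrent. They are non-resonant for $\K_\lambda$, since $\lambda\ne1$. A point $p\in\C^2$ of multiplicity $k\ge3$ is resonant if and only if $\lambda^k=1$, because $\gamma_p$ is a product of $k$ meridians. If no such point has $k\le5$, then $S\subset L_0$, and $H^1(M,\K_\lambda)=0$ by Theorem \ref{thmmain3} (1).

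For the last assertion of the theorem we use Lemma \ref{lemsupp}. It shows that every prime of $\Supp H$ contains $t^k-1$ for some $k\le5$. Since $N/H$ is killed by $t-1$, the same holds for $\Supp N$. So $N\otimes\Q$ is a torsion $\Q[t^{\pm1}]$-module, and the roots of its order, the Alexander polynomial, are as claimed. \qed

\medskip

The orders $2,3,4,5$ are prime powers, and they can be controlled by a computation modulo a prime. For a prime number $q$, let $\Gamma_q$ be the graph with vertex set $\A$ in which two lines are joined when they meet at a point of $\C^2$ whose multiplicity is equal to $2$ or is not divisible by $q$. It contains $\Gamma$. The following lemma is a group-theoretic form of the argument with the modular Aomoto complex used in \cite{Ba} and \cite{XYZ}.

\begin{lem}\label{lemgraph}
If $\Gamma_q$ is connected, then no prime ideal of $R$ contained in the maximal ideal $(q,t-1)$ belongs to $\Supp H$.
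\end{lem}

\proof
Set $\overline H=H/(q,t-1)H$, an $\mathbb F_q$-vector space. By Nakayama's lemma, it is enough to show that $\overline H=0$.

In the quotient of $N\rtimes\Z$ by $(q,t-1)H$, the commutator subgroup is $\overline H$ and it is central. So the commutator induces an alternating bilinear map
$$\beta:H_1(M,\Z)\times H_1(M,\Z)\to\overline H$$
whose values generate $\overline H$. Let $x_i\in H_1(M,\Z)$ be the class of a meridian of $L_i$, and set $y_i=\beta(x_1,x_i)$. The classes $x_i-x_1$ come from the abelian group $N$. Hence $\beta(x_i-x_1,x_j-x_1)=0$, which means that
\begin{equation}\label{beta}
\beta(x_i,x_j)=y_j-y_i\quad\text{for all }i,j.
\end{equation}

Let $p\in\C^2$ be a point of multiplicity $k\ge2$, and let $I$ be the set of indices of the lines through $p$. The local group at $p$ has a central element with homology class $\sum_{j\in I}x_j$. It commutes with a meridian of $L_i$ for each $i\in I$. By \eqref{beta},
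$$\sum_{j\in I}y_j=k\,y_i\quad\text{for all }i\in I.$$
If $k=2$, or if $q$ does not divide $k$, it follows that the $y_i$ for $i\in I$ are all equal. Since $\Gamma_q$ is connected and $y_1=0$, all the $y_i$ vanish. Then $\beta=0$ by \eqref{beta}, and so $\overline H=0$.
\endproof

\begin{prop}\label{propgraphs}
Assume that the lines of $\A$ are not all parallel and do not all pass through one point. If the graphs $\Gamma_2$, $\Gamma_3$ and $\Gamma_5$ are connected, then $\A$ is a-monodromic.
\end{prop}

\proof
If $H\otimes\Q\ne0$, then $\Supp H$ contains a prime $\p$ with $\p\cap\Z=0$. By Lemma \ref{lemsupp} and Theorem \ref{thmmain2}, it is generated by a cyclotomic polynomial $\Phi_m$ with $1\le m\le5$. The values $\Phi_m(1)$ are $0,2,3,2,5$ for $m=1,\dots,5$. Hence $\p\subset(q,t-1)$ for some $q\in\{2,3,5\}$, contrary to Lemma \ref{lemgraph}.
\endproof

We finally prove Theorem \ref{thmmain}. If $n\le2$, then $\A$ consists of one line or of two crossing lines, $G$ is abelian and $H=0$. Assume that $n\ge3$. Since $\A$ has a double point, its lines are neither all parallel nor all through one point. All the graphs $\Gamma_q$ are connected, so $\A$ is a-monodromic by Proposition \ref{propgraphs}.

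Let $\p\in\Supp H$. As $H\otimes\Q=0$, the ideal $\p$ contains a prime number $q$. Then $t-1\notin\p$, for otherwise $\p=(q,t-1)$, which is excluded by Lemma \ref{lemgraph}. By Lemma \ref{lemsupp} and Theorem \ref{thmmain2}, the arrangement has a point of multiplicity $k\in\{3,4,5\}$ with $t^k-1\in\p$. If there is no point of these multiplicities, then $\Supp H$ is empty and $H=0$. In general we see that $R/\p$ is finite for every $\p\in\Supp H$. A finitely generated $R$-module has a finite filtration whose quotients are of the form $R/\p$, with $\p$ in its support. Hence $H$ is finite. \qed

\begin{ex}\label{exten}
Consider the arrangement $\A$ of $n=10$ lines given by
$$(x^2-y^2)(x^2-1)(x^2-4)(y^2-1)(y^2-4)=0.$$
The polynomials $P_1=(x^2-1)(y^2-4)$ and $P_2=(x^2-4)(y^2-1)$ satisfy $P_2-P_1=3(x^2-y^2)$. Thus $P_1/P_2$ defines a dominant morphism $\varphi:M\to\C\setminus\{0,1\}$, which sends each meridian to a simple loop about $0$, $1$ or $\infty$.

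Let $\omega=\exp(2\pi i/3)$. The local system $\C_\omega$ is the pull-back of the local system with monodromy $\omega$ about each of the three punctures, whose first cohomology has dimension one. The image of $\varphi_*$ on fundamental groups has finite index, so $\varphi^*$ is injective on this cohomology group. Hence $H^1(M,\C_\omega)\ne0$, and $\A$ is not a-monodromic.

On the other hand, the cone over $\A$ has $11$ planes, so its Milnor fiber has trivial monodromy on $H^1$ by Theorem \ref{thmXYZ}. Since $\omega^{10}\ne1$, the root $\omega$ is not seen by the Milnor fiber of the ten projective lines either.
\end{ex}

\end{document}
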